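\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\title[Note on the size of the branch set]{Note on the size of the branch set and local invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a continuous, discrete and open mapping of a domain in $\RR^n$ into $\RR^n$ with nonempty branch set $B_f$. We show that $\haus^2(B_f)>0$ for $n=4$ and that $\haus^{n-4}(B_f)>0$ for $n\geq 5$. Both exponents are sharp. This extends a three-dimensional theorem of Martio and Rickman to all higher dimensions. We also show that for $n\leq 3$ each $f\in W^{2,q}$ with $1/J_f\in L^a$ is a local homeomorphism under the sharp condition $\frac1a+\frac2q\leq 1$. Both results come from the study of projections of $B_f$.
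\end{abstract}

\maketitle

\section{Introduction}

We ask how small the set where a mapping fails to be locally invertible can be. Let $\Om\subset\RR^n$ be a domain and let $f:\Om\to\RR^n$ be continuous, open and discrete (i.e. the preimage of each point is discrete). Nonconstant quasiregular mappings and many deformations in Nonlinear Elasticity have these properties. The branch set is
$$
B_f:=\{x\in\Om:\ f\text{ is not a local homeomorphism at }x\},
$$
and it consists of the points where the local index satisfies $|i(x,f)|\geq 2$. For its history see Church, Hemmingsen \cite{CH}, Rickman \cite{Ri} and Heinonen \cite{He}.

Suppose that $B_f\neq\emptyset$. Martio, Rickman and V\"ais\"al\"a \cite{MRV} proved in 1971 that the \emph{image} of the branch set satisfies $\haus^{n-2}(f(B_f))>0$. For $B_f$ itself, Martio and Rickman \cite{MR} proved in 1973 that $\haus^{1}(B_f)>0$ if $n=3$. To our knowledge it has remained open whether $\haus^2(B_f)>0$ for $n=4$, even for quasiregular $f$, and what the correct bound is for $n\geq5$. Our main theorem answers both questions.

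\begin{thm}\label{main}
Let $n\geq 3$, let $\Om\subset\RR^n$ be a domain and let $f:\Om\to\RR^n$ be continuous, discrete and open with $B_f\neq\emptyset$. Set
$$
d=n-2\ \text{ for }n\leq 4\qquad\text{and}\qquad d=n-4\ \text{ for }n\geq 5 .
$$
Then $\haus^d(\pi(B_f))>0$ for the orthogonal projection $\pi$ onto some coordinate $d$-plane. In particular $\haus^d(B_f)>0$.

For $n\geq 5$ the same is true with $d=n-2$, unless $\min_{x\in B_f}|i(x,f)|=\ell(\ell^2-1)$ for some prime $\ell\geq 5$.
\end{thm}

The winding mapping shows that $n-2$ cannot be increased. The sharpness of $n-4$ follows from the example of Church and Timourian \cite{CT}. If $\Gamma\subset SU(2)$ is the binary icosahedral group, then $(\RR^4/\Gamma)\times\RR^{n-4}$ is a topological manifold for $n\geq5$ by the double suspension theorem \cite{Ca}. The quotient mapping followed by a chart branches exactly on a piece of an $(n-4)$-plane, with index $120=5(5^2-1)$. Theorem \ref{main} says that this example has the least possible Hausdorff dimension of $B_f$, and the least possible index among all branched mappings with $\haus^{n-2}(B_f)=0$. We do not know if the primes $\ell\geq7$ occur. The closest earlier result for $n\geq 4$ is due to Aaltonen and Pankka \cite{AP}. They obtain topological dimension $n-2$ if the local monodromy group is not perfect, for instance if the local multiplicity is at most three.

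For quasiregular mappings with inner dilatation $K_I(f)$ we get the following.

\begin{cor}\label{qr}
Let $n\geq 4$ and let $f:\Om\to\RR^n$ be a nonconstant quasiregular mapping with $B_f\neq\emptyset$. If $n=4$ or if $K_I(f)\leq 120$, then $\haus^{n-2}(B_f)>0$.
\end{cor}

We do not decide whether a bound on $K_I(f)$ is needed for $n\geq 5$ (compare \cite[Problem 2]{He}).

Our second theorem is an inverse function theorem for deformations with finite second-gradient energy. It assumes neither discreteness nor any boundary condition.

\begin{thm}\label{local}
Let $n\in\{2,3\}$, $2\leq q<\infty$, $1<a\leq\infty$ and $\frac1a+\frac2q\leq 1$. If $\Om\subset\RR^n$ is a domain, $f\in W^{2,q}_{\rm loc}(\Om,\RR^n)$ and $1/J_f\in L^a_{\rm loc}(\Om)$, then the continuous representative of $f$ is a local homeomorphism.
\end{thm}

Healey and Kr\"omer \cite{HK} obtained this conclusion for $\frac1a+\frac1q\leq\frac1n$, where $J_f$ has no zeros. Heinonen and Kilpel\"ainen \cite{HKi} obtained it for $q=2$ and $a=\infty$ if $f$ is in addition Lipschitz. Theorem \ref{local} covers for example every incompressible $W^{2,2}$ deformation of a three-dimensional body. The injectivity results in \cite{CHMS} and \cite{HM} need homeomorphic boundary values.

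The condition on $a$ and $q$ is sharp. If $q\geq 1$ and $\frac1a+\frac2q>1$, we pick $\beta\in(1-\frac2q,\frac1a)$. The mapping $re^{i\theta}\mapsto r^{1+\beta}e^{2i\theta}$ has $|D^2f|\approx r^{\beta-1}\in L^q_{\rm loc}$ and $1/J_f\approx r^{-2\beta}\in L^a_{\rm loc}$, and it branches at $0$. For $n=3$ we take its product with the identity. The statement fails for $n\geq 4$, as shown by $(x',x_n)\mapsto(x',|x'|^2x_n)$, a mapping of the type considered by Ball \cite{Ba}.

Our starting point is the idea of Hencl and Mohanta \cite{HM}, which builds on \cite{CHMS}. They work on a large family of whole lines, where $Df$ is bounded although it is unbounded in $\Om$. They show that the critical set has null projections, so almost every line misses it and $J_f$ cannot change sign. We replace lines by planes and the sign by the local index. For Theorem \ref{local} we control the averages of $Df$ around \emph{every} point of almost every plane, and we deduce that these planes miss $B_f$. Theorem \ref{main} shows that this is impossible unless $B_f=\emptyset$. Indeed, grids of such planes make the complement of $B_f$ locally simply connected (a similar use of Fubini's theorem appears for $f(B_f)$ in \cite{MRV}). This forces $f$ to be the orbit mapping of a finite group near a branch point of minimal index, and this group can be identified. That such a group is perfect, and that Smith theory applies to orbit mappings, is noted in \cite{AP}. Alexander duality and periodic group cohomology were also used by Zhong \cite{Z} for Vuorinen's question on compact branch sets.

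\section{Proof of the Theorems}

We say that $E\subset\RR^n$ has \emph{null $d$-projections} if $\haus^d(\pi(E))=0$ for the projection $\pi$ onto each coordinate $d$-plane. By $\dim$ we mean the topological dimension. Cubes have sides parallel to the axes and homology has integer coefficients.

\begin{lemma}\label{lm-grid}
Let $2\leq k\leq n-1$ and let $E$ be a relatively closed subset of $\Om$ with null $(n-k)$-projections. Then $\dim E\leq n-k-1$. Moreover, if $Q\subset\Om$ is an open cube and $0\leq j\leq k-1$, then each continuous $\varphi:S^j\to Q\setminus E$ is null-homotopic in $Q\setminus E$.
\end{lemma}

\begin{proof}
Almost every $z\in\RR^n$ satisfies $\pi(z)\notin\pi(E)+\mathbb{Q}^{n-k}$ for all coordinate projections $\pi$ onto $\RR^{n-k}$. We move the origin to such a point. Then each point of $E$ has at most $n-k-1$ rational coordinates, and the set of all such points has dimension $n-k-1$ (see \cite[Chapters III and IV]{HW}).

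For rational $\delta>0$ the $k$-skeleton of the cubical grid with vertices $\delta\ZZ^n$ misses $E$, because its points have at least $n-k$ rational coordinates. Let $K$ be the union of the closed grid cubes that meet $\varphi(S^j)$, and take $\delta$ so small that $K\subset Q\setminus E$. The union $L$ of all closed grid cubes contained in $Q$ is convex. By cellular approximation $\varphi$ is homotopic in $K$ to a mapping into the $j$-skeleton of $K$. This mapping is null-homotopic in $L$, and hence in the $(j+1)$-skeleton of $L$, which lies in $Q\setminus E$.
\end{proof}

\begin{lemma}\label{lm-group}
Let $f$ be as in Theorem \ref{main}, let $2\leq k\leq n-1$ and assume that $B_f$ has null $(n-k)$-projections. Set $m=\min_{x\in B_f}|i(x,f)|$. Then there are a domain $U\subset\Om$ with $F:=U\cap B_f\neq\emptyset$ and a group $G$ of $m$ homeomorphisms of $U$ such that
\begin{itemize}
\item[(i)] the fixed point set of each nontrivial element of $G$ equals $F$,
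\item[(ii)] the group homology satisfies $H_j(G)=0$ for $1\leq j\leq k-1$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the basic properties of discrete open mappings from \cite[Section I.4]{Ri}. After a reflection all local indices are positive. Pick $x_0\in B_f$ with $i(x_0,f)=m$, set $V_r=B(f(x_0),r)$ and let $U_r$ be the component of $f^{-1}(V_r)$ containing $x_0$. Then $\diam U_r\to0$ as $r\to0$. There is $r_0>0$ such that for $r\leq r_0$ the mapping $f:U_r\to V_r$ is proper, $U_r=U_{r_0}\cap f^{-1}(V_r)$ and
$$
\sum_{x\in U_r\cap f^{-1}(y)}i(x,f)=m\quad\text{ for every }y\in V_r .
$$
Denote
$$
F_r=U_r\cap B_f,\qquad X_r=U_r\setminus F_r,\qquad Y_r=V_r\setminus f(F_r).
$$
By the minimality of $m$, each point of $F_r$ is the only point of its fibre in $U_r$. Hence $f$ maps $F_r$ homeomorphically onto a relatively closed subset of $V_r$. Further, $f:X_r\to Y_r$ is a proper local homeomorphism, and so it is a covering with $m$ sheets. Lemma \ref{lm-grid} gives $\dim f(F_r)=\dim F_r\leq n-k-1$. It follows that $X_r$ and $Y_r$ are connected. By Alexander duality (for \v Cech cohomology with compact supports) we also get
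\begin{equation}\label{dual}
H_j(Y_r)\cong H_{j+1}(V_r,Y_r)\cong \check H_c^{\,n-j-1}(f(F_r))=0\quad\text{ for }1\leq j\leq k-1 .
\end{equation}

Choose radii $r_0>r_1>\dots>r_{k+1}$ and open cubes $Q_i$ with $U_{r_{i+1}}\subset Q_i\subset U_{r_i}$. By Lemma \ref{lm-grid},
\begin{equation}\label{fill}
\text{each mapping }S^j\to X_{r_{i+1}},\ 0\leq j\leq k-1,\text{ is null-homotopic in }X_{r_i}.
\end{equation}
Suppose that a loop in $Y_{r_1}$ has one closed lift to $X_{r_1}$. This lift contracts in $X_{r_0}$, so the loop contracts in $Y_{r_0}$, and therefore all of its lifts are closed. Thus the covering $X_{r_1}\to Y_{r_1}$ is normal. Its deck group $G$ has order $m$, acts freely on $X_{r_1}$ and preserves each $X_r$, $r\leq r_1$.

We set $U=U_{r_1}$ and extend each $g\in G$ by the identity on $F=F_{r_1}$. If $x_\nu\to x\in F$, then $f(g(x_\nu))=f(x_\nu)\to f(x)$. As $f$ is proper on $U$ and the fibre of $f(x)$ is $\{x\}$, we get $g(x_\nu)\to x$. Hence $G$ acts on $U$ by homeomorphisms and (i) holds.

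Let $EG$ be a contractible free $G$-CW complex with skeleta $EG^{(j)}$, and let $BG=EG/G$. We construct equivariant mappings $EG^{(j)}\to X_{r_{k+1-j}}$ for $j=0,\dots,k$. For $j=0$ we choose the image of one vertex in each orbit. To pass from $j$ to $j+1$ we extend over one $(j+1)$-cell in each orbit by \eqref{fill}, and over the other cells by equivariance. The last mapping descends to $\alpha:BG^{(k)}\to Y_{r_1}$. Let $\kappa:Y_{r_1}\to BG$ classify the $G$-covering $X_{r_1}\to Y_{r_1}$. Then $\kappa\circ\alpha$ classifies $EG^{(k)}\to BG^{(k)}$, so it is homotopic to the inclusion $BG^{(k)}\subset BG$. This inclusion is surjective on $H_j$ for $j\leq k$. Hence $H_j(G)=H_j(BG)$ is a quotient of $H_j(Y_{r_1})$, and (ii) follows from \eqref{dual}.
\end{proof}

We recall the local theorem of Smith and the formula of Borel (see \cite[Chapter V, \S2 and Chapter XIII, Theorem 4.3]{Bo}).

\begin{thm}\label{smith}
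Let $p$ be a prime and let $A=\ZZ_p$ or $A=\ZZ_p\times\ZZ_p$ act by homeomorphisms on an $n$-manifold, fixing a point $x$. Then the component of $x$ in the fixed point set of $A$ is relatively open in this set, and it is a cohomology manifold over $\ZZ_p$ of some dimension $n(A)$. If $p$ is odd, then $n-n(A)$ is even. If $A=\ZZ_p\times\ZZ_p$, then
$$
n-n(A)=\sum_{H}\bigl(n(H)-n(A)\bigr),
$$
where $H$ runs over the subgroups of $A$ of index $p$.
\end{thm}

Here $n(A)$ is the cohomological dimension of the component. It does not exceed the topological dimension, and $n(A)=0$ only if the component is a point. We also use the following consequences of the theorems of Suzuki \cite[Theorem E]{Su} and Swan \cite[Theorem 1]{Sw}.

\begin{thm}\label{suzuki}
Let $G$ be a nontrivial finite perfect group whose abelian subgroups are all cyclic. Then $G\cong SL_2(\mathbb F_\ell)$ for a prime $\ell\geq5$, so that $|G|=\ell(\ell^2-1)$. The Sylow $2$-subgroups of $G$ are generalized quaternion, and the $2$-primary part of the Tate cohomology $\hat H^*(G,\ZZ)$ has period $4$.
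\end{thm}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Assume that $B_f$ has null $(n-k)$-projections, where either $k=2$, or $k=4$ and $n\geq5$. We have to show that $n\geq 5$, that $m=\ell(\ell^2-1)$ for a prime $\ell\geq 5$, and that $k=4$ is impossible. Let $m$, $U$, $F$ and $G$ be as in Lemma \ref{lm-group}. We know that $\dim F\leq n-3$, that $|G|=m\geq2$, and that $G$ is perfect because $H_1(G)=0$.

A nontrivial perfect group is not a $2$-group, so $G$ has a subgroup $A$ of odd prime order. Its fixed point set is $F$. We apply Theorem \ref{smith} at some $x\in F$. Since $n(A)\leq n-3$ and $n-n(A)$ is even, we have $n(A)\leq n-4$. If $n(A)=0$, then $x$ is an isolated point of $B_f$. In this case $f$ restricts to a covering of a small punctured ball around $f(x)$ by a connected punctured neighbourhood of $x$, with $m\geq 2$ sheets. This cannot happen, as a punctured ball is simply connected for $n\geq3$. Hence $1\leq n(A)\leq n-4$ and $n\geq5$.

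Suppose next that $G$ has a subgroup $A\cong\ZZ_p\times\ZZ_p$ for some prime $p$. All nontrivial subgroups of $A$ have the same fixed point set $F$. The formula of Borel then gives $n(A)=n$, which contradicts $\dim F\leq n-3$. Thus all abelian subgroups of $G$ are cyclic, and Theorem \ref{suzuki} yields $m=\ell(\ell^2-1)$.

By the same theorem, the $2$-primary parts of
$$
H_3(G)=\hat H^{-4}(G,\ZZ)\qquad\text{and}\qquad \hat H^0(G,\ZZ)=\ZZ/m\ZZ
$$
are isomorphic. As $m$ is even, $H_3(G)\neq0$. For $k=4$ this contradicts Lemma \ref{lm-group}~(ii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{qr}}]
By Reshetnyak's theorem $f$ is discrete and open, so only $n\geq5$ needs an argument. If $\haus^{n-2}(B_f)=0$, then Theorem \ref{main} gives $i(x,f)\geq120\geq K_I(f)$ for all $x\in B_f$. By \cite[Theorem III.4.7]{Ri} we have, for $y$ close to $x$,
$$
|f(y)-f(x)|\leq C_x|y-x|^{\mu},\quad\text{ where }\mu=\Bigl(\frac{i(x,f)}{K_I(f)}\Bigr)^{\frac1{n-1}}\geq 1 .
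$$
Hence $B_f$ is a countable union of sets on which $f$ is Lipschitz, and so $\haus^{n-2}(f(B_f))=0$. This contradicts the theorem of \cite{MRV} quoted in the Introduction (see also \cite[Proposition III.5.3]{Ri}).
\end{proof}

We turn to Theorem \ref{local}. In the next two lemmas $\Om\subset\RR^3$ is a ball and
\begin{equation}\label{setting}
\begin{gathered}
f\in W^{2,q}(\Om,\RR^3)\text{ is continuous},\quad J_f>0\text{ a.e.},\\
1/J_f\in L^a(\Om),\quad \gamma:=\tfrac1a=1-\tfrac2q\in[0,1).
\end{gathered}
\end{equation}
We fix $b\in(2,q)$ if $q>2$, and we set $b=\frac95$ if $q=2$. Let $B_2=B(0,2)$. For $x\in\Om$ and large $j$ we write
$$
f_j(z)=2^j\bigl(f(x+2^{-j}z)-f(x)\bigr),\quad A_j=\frac1{|B_2|}\int_{B_2}Df_j,\quad \eps_j=\|D^2f_j\|_{L^b(B_2)} .
$$
By $\sigma_1\geq\sigma_2$ we denote the two largest singular values of a matrix. Positive constants $c$ and $C$ may depend on $f$ and $x$, but they do not depend on $j$ unless we say so.

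\begin{lemma}\label{lm-planes}
For almost every plane $P$ parallel to a coordinate plane and for every $x\in P\cap\Om$ the following holds.
\begin{itemize}
\item[(a)] If $q>2$, then $\eps_j\to0$ and $\sigma_2(A_j)\geq c$ for all large $j$.
\item[(b)] If $q=2$, then for infinitely many $j$ we have $\eps_j\leq j^{-1/2}$, $\sigma_1(A_j)\leq Cj^{1/2}$ and $\sigma_2(A_j)\geq cj^{-1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be the Hardy--Littlewood maximal operator. As $b<q$ and $a>1$,
$$
h:=\bigl(M(\chi_\Om|D^2f|^b)\bigr)^{1/b}\in L^q(\RR^3)\quad\text{and}\quad w:=M(\chi_\Om/J_f)\in L^a(\RR^3).
$$
By Fubini's theorem $h\in L^q(P)$ and $w\in L^a(P)$ for almost every $P$. Fix such a plane and $x\in P\cap\Om$. The annuli $P_j=\{y\in P:\ 2^{-j-1}<|y-x|<2^{-j}\}$ are disjoint and have area $c2^{-2j}$. For $y\in P_j$ we have $B(x,2^{1-j})\subset B(y,2^{2-j})$ and thus
\begin{equation}\label{max}
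\eps_j\leq C2^{-j}h(y)\quad\text{and}\quad\int_{B_2}\frac1{J_{f_j}}\leq Cw(y).
\end{equation}
We raise the first inequality to the power $q$, integrate over $P_j$ and sum to obtain
\begin{equation}\label{sum}
\sum_j(2^{j\gamma}\eps_j)^q\leq C\int_Ph^q\,d\haus^2<\infty .
\end{equation}
The Poincar\'e inequality gives $\int_{B_2}|Df_j-A_j|\leq C\eps_j$. Therefore $|A_{j+1}-A_j|\leq C\eps_j$, and $|Df_j-A_j|\leq C\eps_j$ on a subset of $B_2$ of measure at least $\frac12|B_2|$. On this subset
\begin{equation}\label{jac}
J_{f_j}\leq\bigl(\sigma_1(A_j)+C\eps_j\bigr)\bigl(\sigma_2(A_j)+C\eps_j\bigr)^2 .
\end{equation}

Let $q>2$. By \eqref{sum} we have $\eps_j\leq C2^{-j\gamma}$, so there is a matrix $A$ with $|A_j-A|\leq C2^{-j\gamma}$. If $\sigma_2(A)=0$, then the right-hand side of \eqref{jac} is at most $C2^{-2j\gamma}$. By \eqref{max} and $a\gamma=1$ we then get $w^a\geq c2^{2j}$ on $P_j$ for all large $j$, contrary to $w\in L^a(P)$. Hence $\sigma_2(A)>0$ and (a) follows.

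Let $q=2$. Now \eqref{sum} reads $\sum_j\eps_j^2<\infty$. Thus $\eps_j\leq j^{-1/2}$ for infinitely many $j$, and $|A_j|\leq Cj^{1/2}$ by the Cauchy--Schwarz inequality. Since $J_f\geq c$ a.e., \eqref{jac} gives $\sigma_2(A_j)+C\eps_j\geq cj^{-1/4}$, and (b) follows.
\end{proof}

We will use the integral formula for the degree. If $g$ is continuous and of class $W^{1,n}$ near the closure of a bounded domain $D\subset\RR^n$, then
\begin{equation}\label{degree}
\deg(g,D,y)\int_{\RR^n}\phi=\int_D\phi(g)J_g
\end{equation}
for each continuous $\phi$ with support in an open ball around $y$ that misses $g(\partial D)$. This is classical for smooth $g$, and it follows in general by mollification.

\begin{lemma}\label{lm-degree}
Let $x\in\Om$ satisfy the conclusion of Lemma \ref{lm-planes}. Then there are arbitrarily small domains $D\ni x$ with $f(x)\notin f(\partial D)$ and $\deg(f,D,f(x))\leq1$.
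\end{lemma}

\begin{proof}
Take a large $j$ as in (a) or (b). We write $A_j=R_1\diag(\sigma_1,\sigma_2,\lambda)R_2$ with $R_1,R_2\in SO(3)$ and $\lambda\in\RR$, and we set
$$
g(z)=\diag(\sigma_1^{-1},\sigma_2^{-1},1)\,R_1^{-1}f_j(R_2^{-1}z),\qquad \delta=\eps_j(1+\sigma_2^{-1}).
$$
Note that $\delta\to0$ as $j\to\infty$, and that $\delta\leq Cj^{-1/4}$ if $q=2$. We use the notation $z=(\bar z,\tau)$, $g=(\bar g,g_3)$, $g^\tau=g(\cdot,\tau)$ and $\bar g^\tau=\bar g(\cdot,\tau)$, and $\DD$ is the unit disc. It suffices to find a cylinder $Z=\DD\times(s,t)$ with $-1<s<0<t<1$ such that $0\notin g(\partial Z)$ and $\deg(g,Z,0)\leq1$.

The mapping $e(z)=g(z)-(\bar z,\lambda\tau)$ satisfies $e(0)=0$, $\int_{B_2}De=0$ and $\|D^2e\|_{L^b(B_2)}\leq C\delta$. As $b>\frac32$, the Poincar\'e and Sobolev inequalities give
$$
\|e\|_{L^\infty(B_2)}+\|e\|_{W^{2,b}(B_2)}\leq C\delta .
$$
In particular $|\bar g(z)-\bar z|\leq\frac14$ if $j$ is large. By Fubini's theorem and Chebyshev's inequality there is $T\subset(-1,1)$ with $|(-1,1)\setminus T|\leq\frac14$ such that
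\begin{equation}\label{slice}
g^\tau\in W^{2,q}(\DD)\quad\text{and}\quad\|e(\cdot,\tau)\|_{W^{2,b}(\DD)}\leq C\delta\quad\text{ for all }\tau\in T.
\end{equation}
We may also assume that a fixed sequence of mollifications of $g$ converges in $W^{1,2}(\DD\times\{\tau\})$ for all $\tau\in T$.

Let $s<t$ belong to $T$, let $Z=\DD\times(s,t)$, $\eta\in C_c^\infty(\frac12\DD)$ and $\psi\in C^\infty(\RR)$. We apply Stokes' theorem to the pullbacks of $\eta(\bar y)\psi(y_3)\,dy_1\wedge dy_2$ under these mollifications and pass to the limit. The lateral boundary does not contribute, since $|\bar g|\geq\frac34$ there. We obtain
\begin{equation}\label{stokes}
\int_Z\eta(\bar g)\psi'(g_3)J_g=\Bigl[\int_{\DD}\eta(\bar g^\tau)\,\psi(g_3(\cdot,\tau))\,J_{\bar g^\tau}\Bigr]_{\tau=s}^{\tau=t}.
\end{equation}
The degree of $\bar g^\tau$ on $\DD$ equals one at all points of $\frac12\DD$. Hence for $\eta\geq0$ and $\tau\in T$ we get from \eqref{degree} that
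$$
\int_\DD\eta(\bar g^\tau)|J_{\bar g^\tau}|\leq\int_{\RR^2}\eta+2N\|\eta\|_\infty,\quad\text{ where }N:=\sup_{\tau\in T}\int_\DD\max\{-J_{\bar g^\tau},0\}.
$$
Fix $\phi(y)=\eta_0(\bar y)\theta(y_3)$, where $\eta_0$ and $\theta$ are smooth, nonnegative and have integral one, such that $\phi$ is supported in $B(0,4)$ and positive on $\overline{B(0,2)}$. For $0<\rho<\frac18$ set $\phi_\rho(y)=\rho^{-3}\phi(y/\rho)$. We use \eqref{stokes} with $\eta=\rho^{-2}\eta_0(\cdot/\rho)$ and with the primitive $\psi$ of $\rho^{-1}\theta(\cdot/\rho)$ that satisfies $|\psi|\leq\frac12$. This gives
\begin{equation}\label{key}
\int_Z\phi_\rho(g)J_g\leq1+CN\rho^{-2}.
\end{equation}
By \eqref{degree} the left-hand side equals $\deg(g,Z,0)$ whenever $|g|\geq4\rho$ on $\partial Z$. It remains to choose $s$, $t$ and $\rho$.

\emph{The case $q>2$.} Since $b>2$, \eqref{slice} allows us to fix $j$ so large that $|D\bar g^\tau-I|\leq\frac12$ on $\DD$ for all $\tau\in T$. Then $N=0$. For the rest of this case the constants may depend on $j$, $s$ and $t$. For $\tau\in T$ we have $g^\tau\in C^{1,\gamma}(\overline\DD)$, and $\bar g^\tau$ is a diffeomorphism onto a set containing $\frac12\DD$. Thus $u_\tau:=g_3((\bar g^\tau)^{-1}(\cdot),\tau)$ belongs to $C^{1,\gamma}(\frac12\DD)$. For $\psi(y_3)=y_3$ the identity \eqref{stokes} becomes
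\begin{equation}\label{graphs}
\int_Z\eta(\bar g)J_g=\int_{\frac12\DD}\eta\,(u_t-u_s),
\end{equation}
and in particular $u_t\geq u_s$.

We claim that $T_0:=\{\tau\in T:\ 0\in g^\tau(\overline\DD)\}$ has measure zero. Otherwise we find $s<t$ in $T_0$ with $|T\cap(s,t)|>0$. The nonnegative $C^{1,\gamma}$ function $u_t-u_s$ vanishes at $0$, so it is at most $C|\bar y|^{1+\gamma}$. For small $\rho$ the set $E=\{z\in Z:\ |\bar g(z)|<\rho\}$ therefore satisfies $\int_EJ_g\leq C\rho^{3+\gamma}$ by \eqref{graphs}. Each slice of $E$ at a height $\tau\in T\cap(s,t)$ has area at least $c\rho^2$. H\"older's inequality now gives
$$
c\rho^{2+2\gamma}\leq|E|^{1+\frac1a}\leq\|1/J_g\|_{L^a(Z)}\int_EJ_g\leq C\rho^{3+\gamma},
$$
which is false for small $\rho$ because $\gamma<1$. This proves the claim. We choose $s<0<t$ in $T\setminus T_0$. Then $0\notin g(\partial Z)$, and \eqref{key} with small $\rho$ gives $\deg(g,Z,0)\leq1$.

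\emph{The case $q=2$.} Now $b=\frac95$ and $W^{1,b}(\DD)\subset L^{18}(\DD)$, so $\|D_{\bar z}e(\cdot,\tau)\|_{L^{18}(\DD)}\leq C\delta$ for $\tau\in T$. Hence $g^\tau$ is H\"older continuous with exponent $\frac89$, uniformly in $j$ and $\tau\in T$. The Jacobian $J_{\bar g^\tau}$ can be negative only where $|D\bar g^\tau-I|\geq1$, and there $|J_{\bar g^\tau}|\leq C|D\bar g^\tau-I|^{18}$. Together with (b) this shows that
$$
N\leq C\delta^{18}\leq Cj^{-9/2}\qquad\text{and}\qquad J_g\geq\frac{c}{\sigma_1\sigma_2}\geq\frac cj\quad\text{a.e.}
$$
We set $\rho=j^{-2}$, so that $N\rho^{-2}\leq Cj^{-1/2}$, and $T_0=\{\tau\in T:\ \min_{\overline\DD}|g^\tau|\leq\rho\}$. For $\tau\in T_0$ the minimum is attained in $\frac12\DD$, and thus $|g^\tau|\leq2\rho$ on a disc of radius $c\rho^{9/8}$ in $\DD$. On this disc $\phi_\rho(g^\tau)\geq c\rho^{-3}$. Letting $s\to\inf T$ and $t\to\sup T$ in \eqref{key} we get
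$$
cj^{1/2}|T_0|=c\rho^{-3}\,j^{-1}\rho^{9/4}\,|T_0|\leq1+Cj^{-1/2}.
$$
For large $j$ we can therefore choose $s<0<t$ in $T\setminus T_0$. Then $|g|\geq\rho$ on $\partial Z$, and \eqref{key} with $\rho/4$ in place of $\rho$ gives $\deg(g,Z,0)\leq1+Cj^{-1/2}<2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{local}}]
The planar case follows from the case $n=3$ applied to $(x,t)\mapsto(f(x),t)$, so let $n=3$. We may assume that $\Om$ is a ball, that $f\in W^{2,q}(\Om,\RR^3)$ and $1/J_f\in L^a(\Om)$, and, after decreasing $a$, that $\frac1a=1-\frac2q$.

By \cite[Theorem 1.2]{HM} the Jacobian has constant sign, and we recall the reason. On almost every chord of $\Om$ parallel to an axis, $Df$ is bounded and H\"older continuous with exponent $1-\frac1q$, and hence so is $J_f$. On almost every such chord $|J_f|^{-q/(q-1)}$ is also integrable, so $J_f$ has no zero there. Thus the distributional derivatives of $\operatorname{sgn}J_f$ vanish. After a reflection we are in the setting \eqref{setting}.

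Let $S$ be the set of points of $\Om$ where the conclusion of Lemma \ref{lm-degree} fails. By Lemmas \ref{lm-planes} and \ref{lm-degree} it has null $1$-projections. A nondegenerate continuum projects onto an interval of positive length on some axis, so it contains a point $x\notin S$. It meets the boundary of every small neighbourhood of $x$, and hence $f$ is not constant on it. This means that $f$ is light, i.e. its fibres are totally disconnected. Moreover, \eqref{degree} and $J_f>0$ a.e. show that $\deg(f,D,y)>0$ for every domain $D\Subset\Om$ and every $y\in f(D)\setminus f(\partial D)$, i.e. $f$ is sense-preserving. A continuous, light and sense-preserving mapping is discrete and open by the theorem of Titus and Young \cite{TY} (see also \cite[Section VI.5]{Ri}).

The degree is now the sum of the local indices over the fibre, and these are positive. For $x\notin S$ and $D$ from Lemma \ref{lm-degree} we obtain
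$$
1\leq i(x,f)\leq\deg(f,D,f(x))\leq1 .
$$
Hence $B_f\subset S$, so $B_f$ has null $1$-projections. By Theorem \ref{main} it is empty.
\end{proof}

\begin{thebibliography}{00}

\bibitem{AP}
M. Aaltonen, P. Pankka, Local monodromy of branched covers and dimension of the branch set, \textit{Ann. Acad. Sci. Fenn. Math.} \textbf{42} (2017), 487--496.

\bibitem{Ba}
J.M. Ball, Global invertibility of Sobolev functions and the interpenetration of matter, \textit{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{88} (1981), 315--328.

\bibitem{Bo}
A. Borel et al., \textit{Seminar on Transformation Groups}, Annals of Mathematics Studies 46, Princeton University Press, 1960.

\bibitem{CHMS}
D. Campbell, S. Hencl, A. Menovschikov, S. Schwarzacher, \textit{Injectivity in second-gradient Nonlinear Elasticity}, arXiv 2204.05559.

\bibitem{Ca}
J.W. Cannon, Shrinking cell-like decompositions of manifolds. Codimension three, \textit{Ann. of Math.} \textbf{110} (1979), 83--112.

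\bibitem{CH}
P.T. Church, E. Hemmingsen, Light open maps on $n$-manifolds, \textit{Duke Math. J.} \textbf{27} (1960), 527--536.

\bibitem{CT}
P.T. Church, J.G. Timourian, Differentiable maps with small critical set or critical set image, \textit{Indiana Univ. Math. J.} \textbf{27} (1978), 953--971.

\bibitem{HK}
T.J. Healey, S. Kr\"omer, Injective weak solutions in second-gradient nonlinear elasticity, \textit{ESAIM Control Optim. Calc. Var.} \textbf{15} (2009), 863--871.

\bibitem{He}
J. Heinonen, The branch set of a quasiregular mapping, \textit{Proceedings of the ICM (Beijing, 2002)}, Vol. II, 691--700.

\bibitem{HKi}
J. Heinonen, T. Kilpel\"ainen, BLD-mappings in $W^{2,2}$ are locally invertible, \textit{Math. Ann.} \textbf{318} (2000), 391--396.

\bibitem{HM}
S. Hencl, K. Mohanta, \textit{Note on injectivity in second-gradient Nonlinear Elasticity}, arXiv 2507.04938.

\bibitem{HW}
W. Hurewicz, H. Wallman, \textit{Dimension Theory}, Princeton University Press, 1941.

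\bibitem{MR}
O. Martio, S. Rickman, Measure properties of the branch set and its image of quasiregular mappings, \textit{Ann. Acad. Sci. Fenn. Ser. A I} \textbf{541} (1973), 1--16.

\bibitem{MRV}
O. Martio, S. Rickman, J. V\"ais\"al\"a, Topological and metric properties of quasiregular mappings, \textit{Ann. Acad. Sci. Fenn. Ser. A I} \textbf{488} (1971), 1--31.

\bibitem{Ri}
S. Rickman, \textit{Quasiregular Mappings}, Springer-Verlag, Berlin, 1993.

\bibitem{Su}
M. Suzuki, On finite groups with cyclic Sylow subgroups for all odd primes, \textit{Amer. J. Math.} \textbf{77} (1955), 657--691.

\bibitem{Sw}
R.G. Swan, The $p$-period of a finite group, \textit{Illinois J. Math.} \textbf{4} (1960), 341--346.

\bibitem{TY}
C.J. Titus, G.S. Young, The extension of interiority, with some applications, \textit{Trans. Amer. Math. Soc.} \textbf{103} (1962), 329--340.

\bibitem{Z}
D. Zhong, \textit{Compact branch sets and injectivity of proper branched coverings}, arXiv 2611.11844.

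\end{thebibliography}
\end{document}
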